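\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Limit cycles of systems with two linear pieces]
{The number of limit cycles of piecewise linear differential systems
with two pieces separated by a hyperplane is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A planar piecewise linear differential system with two pieces
separated by a straight line has at most three crossing limit cycles.
We study the same problem for two pieces separated by a hyperplane of
$\R^d$. We prove that, in a fixed dimension $d$, no algorithm decides
whether such a system has a limit cycle, and that the number of limit
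cycles, when finite, has no computable bound in terms of the
coefficients. In fact a single one--parameter family, with fixed
matrices and without sliding region, realizes every recursively
enumerable set as its set of limit cycles.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

Two linear differential systems glued along a hyperplane are the basic
model for a mechanical, electrical or control device with one switch,
see \cite{BBCK}. In suitable coordinates such a system is
\begin{equation}\label{pw}
\dot x=\begin{cases}
A^+x+b^+ & \text{if } x_1>0,\\
A^-x+b^- & \text{if } x_1<0,
\end{cases}
\qquad x=(x_1,\dots,x_d)\in\R^d .
\end{equation}

\smallskip

We use the solutions of Filippov \cite{Fi}. Thus a {\it solution} is a
locally absolutely continuous function $x(t)$ such that
\begin{equation}\label{fil}
\dot x=\theta\,(A^+x+b^+)+(1-\theta)(A^-x+b^-)
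\end{equation}
almost everywhere, for some measurable $\theta(t)\in[0,1]$ which
equals $1$ when $x_1(t)>0$ and $0$ when $x_1(t)<0$. An {\it
equilibrium} is a constant solution, and a {\it periodic orbit} is the
image of a nonconstant periodic solution. A {\it limit cycle} is a
periodic orbit with a neighborhood that meets no other periodic orbit.
It is a {\it crossing} limit cycle if, wherever it meets the
hyperplane $\Sigma=\{x_1=0\}$, the first components of the two vector
fields are nonzero and have the same sign. The part of $\Sigma$ where
these components have opposite signs is the {\it sliding region}.

\smallskip

The problem of counting the limit cycles of \eqref{pw} is the
piecewise linear form of Hilbert's 16th problem. For $d=2$ Lum and
Chua \cite{LC} conjectured that a continuous system has at most one,
and this was proved by Freire, Ponce, Rodrigo and Torres \cite{FPRT}.
A discontinuous system can have three, as Huan and Yang \cite{HY}
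found numerically and Llibre and Ponce \cite{LP} proved. Euz\'ebio and
Llibre \cite{EL} obtained the upper bound three when one piece has its
equilibrium on $\Sigma$, a bound later lowered to two in \cite{LNT}.
Carmona, Fern\'andez-S\'anchez and Novaes proved uniqueness for
systems without sliding region \cite{CFN1}, and the bound eight in
general \cite{CFN2}. In a recent preprint Xu and Yu \cite{XY} obtain
the sharp bound three. Table \ref{T1} collects these results.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|}
\hline
Planar systems \eqref{pw} & Maximum\\
\hline\hline
continuous & 1\\
without sliding region & 1\\
one piece with its equilibrium on $\Sigma$ & 2\\
arbitrary & 3\\
\hline
\end{tabular}\\[0.4cm]
\end{center}
\caption{The number of crossing limit cycles for $d=2$.}\label{T1}
\end{table}

Already for $d=3$ a system \eqref{pw} can have a Shilnikov homoclinic
orbit, and hence infinitely many periodic orbits, see \cite{ACT}. Two
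basic questions still make sense in every dimension. Is there a
criterion on the coefficients for the existence of a limit cycle? If
there are finitely many limit cycles, how large can their number be?
The purpose of this paper is to show that neither question has a
computable answer.

\smallskip

Let $\N=\{0,1,2,\dots\}$. For $\mu\in\N$ let $W_\mu\subset\N$ be the
set of inputs on which the program with number $\mu$ halts, in a
standard numbering. The sets $W_\mu$ are the {\it recursively
enumerable} subsets of $\N$, see \cite{Ro}. We write
$\mathbf e_1=(1,0,\dots,0)$.

\begin{theorem}\label{t1}
There exist a dimension $d$, matrices $A^\pm\in\Q^{d\times d}$ and
vectors $b^\pm\in\Q^d$ such that for every $\mu\in\N$ the system
\begin{equation}\label{fam}
\dot x=A^\pm x+b^\pm-\mu\,\mathbf e_1\qquad\text{for } \pm x_1>0
\end{equation}
has the following properties.
\begin{itemize}
\item[(a)] Its two pieces have the same first component, so there is
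no sliding region. All the eigenvalues of $A^+$ and $A^-$ are real.

\item[(b)] Its periodic orbits are crossing limit cycles $\gamma_n$,
exactly one for each $n\in W_\mu$.

\item[(c)] If a solution is bounded for $t\ge0$, then its
$\omega$--limit set is one of the $\gamma_n$ or is formed by
equilibria.
\end{itemize}
\end{theorem}

Adding equations $\dot x_i=-x_i$ to both pieces, we see that Theorem
\ref{t1} also holds in every larger dimension.

\begin{corollary}\label{c1}
Let $d$ be as in Theorem \ref{t1}, and consider the systems \eqref{pw}
in $\R^d$ with integer coefficients and without sliding region.
\begin{itemize}
\item[(a)] For no nonempty proper subset $K$ of $\N\cup\{\infty\}$ is
there an algorithm deciding whether the number of limit cycles belongs
to $K$. In particular existence, uniqueness and finiteness of the
limit cycles are undecidable.

\item[(b)] No algorithm decides whether all the solutions bounded for
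$t\ge0$ tend to the set of equilibria.

\item[(c)] For every computable function $B:\N\to\N$ there are an
$H\in\N$ and a system, with coefficients of absolute value at most
$H$, whose number of limit cycles is finite and larger than $B(H)$.

\item[(d)] If ZFC set theory is consistent, then one of these systems
has no periodic orbits, but this fact cannot be proved in ZFC.
\end{itemize}
\end{corollary}

Theorem \ref{t1} is proved in section \ref{s4} and Corollary \ref{c1}
in section \ref{s5}. By statement (a), the systems \eqref{fam} belong
to the class which in the plane has at most one limit cycle. By
statement (c), the undecidability is not caused by a chaotic
attractor. Only one constant term depends on $\mu$.

\smallskip

We mention the closest earlier results. When many pieces are allowed,
reachability is undecidable for piecewise constant vector fields in
$\R^3$ \cite{AMP}, and stability is undecidable for piecewise affine
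maps of the plane \cite{BBKPT}. For maps with two linear pieces,
Blondel and Tsitsiklis \cite{BT} proved that stability is NP--hard and
that a controllability problem is undecidable. Termination of integer
loops with two linear pieces is also undecidable \cite{BGM}. For
polynomial vector fields, the undecidability of global asymptotic
stability has been obtained recently in \cite{SLL}. We know of no
earlier undecidability result for the limit cycles of \eqref{pw}. Here
one switching signal must carry the whole computation, and it does not
suffice to simulate a machine along some orbits: every other periodic
orbit in $\R^d$ has to be excluded.

\smallskip

The result has some limitations. The proof is constructive, but the
dimension that it gives is very large, and we do not know the least
possible one. We do not claim that the $\gamma_n$ are hyperbolic. Our
systems are discontinuous, and we leave the continuous case open.

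\smallskip

The proof uses two known tools, which we present with proofs in the
form that we need. The first is reversible computation, see section
\ref{s2}. The second is the linearization of Carleman, see section
\ref{s3}. The new part is the construction of section \ref{s4}, which
confines all the periodic orbits to a finite network of algebraic
curves and makes the sign of $x_1$ perform the tests of a program.

\section{Counter graphs}\label{s2}

The ideas of recording the history of a computation and of undoing the
computation afterwards are due to Bennett \cite{Be}. For counter
machines and their periodic orbits see Morita \cite{Mo} and Kari and
Ollinger \cite{KO}. We need a version in which the counters may take
arbitrary real values.

\smallskip

A {\it counter graph} with counters $v\in\R^k$ is a finite directed
graph, with no edge from a node to itself, whose nodes are of four
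kinds.
\begin{itemize}
\item[1)] An {\it addition} has one incoming and one outgoing edge.
\item[2)] A {\it check} has one incoming and one outgoing edge.
\item[3)] A {\it split} has one incoming edge and two outgoing edges,
called its $0$--edge and its $+$--edge.
\item[4)] A {\it merge} has one outgoing edge and two incoming edges,
called its $0$--edge and its $+$--edge.
\end{itemize}
Each addition carries a vector $\Delta\in\Z^k$. Every other node
carries a linear form $\ell(v)$ with integer coefficients.

\smallskip

A {\it state} is a pair $(e,v)$, where $e$ is an edge and $v\in\R^k$.
The state $(e',v')$ is a {\it successor} of $(e,v)$ if $e'$ starts at
the node where $e$ ends and the following holds. At an addition
$v'=v+\Delta$, and at the other nodes $v'=v$. At a check $\ell(v)=0$.
At a split or a merge, $\ell(v)=0$ if its $0$--edge is used and
$\ell(v)>0$ if its $+$--edge is used.

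\smallskip

Every state has at most one successor and at most one predecessor. A
{\it run} is a sequence of successive states, and a {\it cycle} is a
periodic run, considered up to a shift.

\begin{proposition}\label{p1}
There is a counter graph $G$, with a counter $\kappa$ that no addition
changes, such that the following holds for every $\mu\in\N$.
\begin{itemize}
\item[(a)] Every closed walk in $G$ contains two different additions.
\item[(b)] There are different cycles $C_n$ with $\kappa=\mu$, one for
each $n\in W_\mu$, along which all the counters are integers.
\item[(c)] Every run with $\kappa=\mu$ which is infinite in the past
and has bounded counters is contained in one of the $C_n$.
\end{itemize}
\end{proposition}

\begin{proof}
We assemble $G$ from {\it blocks}, that is, graphs with some loose
entry and exit edges. The {\it reverse} of a block is obtained by
reversing all its edges and replacing each $\Delta$ by $-\Delta$. This
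interchanges splits and merges, and it reverses the runs.

\smallskip

For two counters $\rho,\rho'$ we define a block $T(\rho,\rho')$. Its
entry is the $0$--edge of a merge with form $\rho'$. The merge is
followed by a split with form $\rho$, whose $0$--edge is the exit. The
$+$--edge of the split leads to the addition
$(\rho,\rho')\mapsto(\rho-1,\rho'+1)$, whose outgoing edge is the
$+$--edge of the merge. A run entering with $\rho'=0$ and
$\rho=n\in\R$ reaches the exit if and only if $n\in\N$, and then it
leaves with $(\rho,\rho')=(0,n)$.

\smallskip

Next we define a block with two counters $\alpha,\beta$, one entry and
two exits. The entry is the $0$--edge of a merge with form $\beta$.
After the merge come, in this order, a first split with form $\alpha$,
the addition $\alpha\mapsto\alpha-1$, a second split with form
$\alpha$, and the addition
$(\alpha,\beta)\mapsto(\alpha-1,\beta+1)$. Here each split is left
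through its $+$--edge, and the outgoing edge of the last addition is
the $+$--edge of the merge. The $0$--edges of the first and second
splits lead, each through a copy of $T(\beta,\alpha)$, to the exits
number $0$ and $1$, respectively. If $n\in\N$ and
$\varepsilon\in\{0,1\}$, a run entering with
$(\alpha,\beta)=(2n+\varepsilon,0)$ leaves through the exit
$\varepsilon$ with $(n,0)$. Let $J$ be the reverse of this block. A
run entering $J$ through the entry $\varepsilon$ with $(n,0)$ leaves
through its only exit with $(2n+\varepsilon,0)$.

\smallskip

A register machine has registers $r_1,\dots,r_s\in\N$, one halting
instruction, and finitely many instructions of the forms ``add $1$ to
$r_i$ and go to $I$'' and ``if $r_i=0$ go to $I$, otherwise subtract
$1$ from $r_i$ and go to $I'$''. These machines compute all the
partial recursive functions \cite{Mi}. So there is one which, started
at $(n,\mu,0,\dots,0)$, halts if and only if $n\in W_\mu$.

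\smallskip

We discard the instructions which are not accessible from the start in
the flowchart of this machine. The flowchart then has one entry and
one exit, and it can be drawn with additions, splits, and points where
two edges join without any condition. We replace each of these points
by a copy of $J$, always with the same two new counters
$\alpha,\beta$. If these counters start at $0$, then outside the
copies of $J$ we always have $\alpha\in\N$ and $\beta=0$, so the
replacement does not affect the computation. In front of the resulting
block we put $T(r_1,\beta)$ followed by $T(\beta,r_1)$. Finally we
insert in every edge two consecutive additions, each of which adds $1$
to a new counter $\tau$. We call $F$ the block so obtained.

\smallskip

For $n\in\R$ let $v(n)$ be the vector with $r_1=n$, $r_2=\kappa=\mu$,
and all the other counters zero. The run entering $F$ with $v(n)$
reaches the exit of $F$ if and only if $n\in W_\mu$.

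\smallskip

The graph $G$ consists of $F$, followed by its reverse $F^*$, followed
by a chain of checks with the forms
$r_2-\kappa,r_3,\dots,r_s,\alpha,\beta,\tau$, which leads back to the
entry of $F$. The inserted additions give (a).

\smallskip

If $n\in W_\mu$, the run entering $F$ with $v(n)$ traverses $F$,
retraces its steps in $F^*$, passes the checks and returns to its
initial state. This is the cycle $C_n$. It enters $F$ only with
$v(n)$, so these cycles are different, and (b) follows.

\smallskip

A run as in (c) cannot stay in $F$, or in $F^*$, during all its remote
past, because $\tau$ would be unbounded. So it passes the chain of
checks infinitely often. After each passage it enters $F$ with some
$v(n)$, $n\in\R$. Between two passages it reaches the exit of $F$, and
hence $n\in W_\mu$. Since successors and predecessors are unique, the
run is contained in $C_n$.
\end{proof}

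\section{Linearization of triangular systems}\label{s3}

Carleman \cite{Ca} linearized polynomial systems by taking the
monomials as new variables. For triangular systems finitely many
monomials suffice, a fact familiar in control theory, see \cite{Br}.
We must also show that, for our systems, this operation creates no new
solutions bounded on $\R$.

\smallskip

Let $c=(u,p,q)\in\R^3$, and let $w=(w_i)$ be finitely many further
variables. Consider the vector fields
\begin{equation}\label{tri}
\begin{aligned}
X^+&=\partial_u+\varphi'(u)\,\partial_p+\psi'(u)\,\partial_q
+\textstyle\sum_i R_i^+(c)\,\partial_{w_i},\\
X^-&=-u\,\partial_u-p\,\partial_p-q\,\partial_q
+\textstyle\sum_i R_i^-(c)\,\partial_{w_i},
\end{aligned}
\end{equation}
and a function $S(c,w)$ which is affine in $w$. Here $\varphi$,
$\psi$, $R_i^\pm$ and $S$ are polynomials with rational coefficients.

\smallskip

We give $u$ the weight $1$, and $p,q$ an integer weight
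$M\ge\max\{1,\deg\varphi,\deg\psi\}$. The weight of a polynomial is the
largest weight of its monomials. We give every $w_i$ an integer weight
$L>M$ which exceeds the weights of all the $R_i^\pm$ and of the
coefficients of $S$ as an affine function of $w$.

\smallskip

Let $V$ be the space of the polynomials of weight less than $2L$. It
contains $S$ and all the variables, and its elements are affine in
$w$. If $f$ is a monomial and $|f|$ is its degree in $c$, then
\begin{equation}\label{low}
X^+f\quad\text{and}\quad X^-f+|f|\,f\qquad
\text{have smaller weight than } f.
\end{equation}
In particular $V$ is invariant under $X^\pm$.

\smallskip

Let $f_2,\dots,f_d$ be the nonconstant monomials of $V$. For $f\in V$
let $\widehat f(x)$ be the affine function obtained from $f$ by
replacing each $f_i$ by $x_i$. The {\it linearization} of
$(X^+,X^-,S)$ is the system
\begin{equation}\label{lin}
\dot x_1=\widehat S(x)-\mu,\qquad
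\dot x_i=\widehat{X^\pm f_i}(x)\quad(2\le i\le d),\qquad
\text{for } \pm x_1>0.
\end{equation}
It has the form \eqref{fam}. If we order $x_2,\dots,x_d$ by weight and
put $x_1$ last, then by \eqref{low} both matrices are triangular. So
\eqref{lin} satisfies statement (a) of Theorem \ref{t1}.

\smallskip

We compare \eqref{lin} with the system
\begin{equation}\label{base}
(\dot c,\dot w)=\theta X^+(c,w)+(1-\theta)X^-(c,w),\qquad
\dot x_1=S(c,w)-\mu,
\end{equation}
where $\theta$ is related to $x_1$ as in \eqref{fil}. By the chain
rule every solution of \eqref{base} gives a solution of \eqref{lin},
its {\it lift}, by setting $x_i=f_i(c,w)$ for $i\ge2$.

\begin{lemma}\label{l1}
Let $x(t)$ be a solution of \eqref{lin}.
\begin{itemize}
\item[(a)] If $x$ is bounded on $\R$, then it is the lift of a bounded
solution of \eqref{base}, and
\begin{equation}\label{uu}
u(t)=\int_{-\infty}^t\theta(s)
\exp\Big(-\int_s^t(1-\theta)\Big)\,ds .
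\end{equation}
\item[(b)] If $x$ is bounded for $t\ge0$, and $R_i^+$ and $R_i^-$ are
nonnegative on $\R^3$, then $\widehat w_i(x(t))$ has a limit as
$t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $u(t)=\widehat u(x(t))$ satisfies
$\dot u=\theta-(1-\theta)u$, that is, $1=\dot u+(1-\theta)(1+u)$. If
$|u|\le C$ on $[s,t]$ we get
\begin{equation}\label{contr}
\int_s^t(1-\theta)\ge\frac{t-s-2C}{1+C}.
\end{equation}

(a) Formula \eqref{uu} follows from \eqref{contr} and the variation of
constants. Let $\xi(t)=(c(t),w(t))$ be formed by the coordinates of
$x(t)$ which correspond to the monomials $u,p,q,w_i$. We prove that
$\widehat f(x(t))=f(\xi(t))$ for all $f\in V$, by induction on the
weight. This is clear for the constants.

\smallskip

Assume it for the weights less than $r$. By \eqref{low}, the
components of $\xi$ of weight at most $r$ satisfy their equations in
\eqref{base}. A monomial $f$ of weight $r$ involves only these
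components. Using \eqref{low} again, the bounded function
$\delta=\widehat f(x)-f(\xi)$ satisfies
\[
\dot\delta=-|f|\,(1-\theta)\,\delta .
\]
If $|f|\ge1$ and $\delta\not\equiv0$, then \eqref{contr} makes
$\delta$ unbounded as $t\to-\infty$, which is impossible. If $|f|=0$,
then $f$ is one of the $w_i$, and $\delta\equiv0$ by definition. This
completes the induction, and shows also that $(\xi,x_1)$ solves
\eqref{base}.

\smallskip

(b) Let $\tilde c(t)$ be any solution of the equations for $c$ in
\eqref{base}, with the same $\theta$. It exists for all $t\ge0$
because these equations are triangular. Consider the differences
$\widehat f(x)-f(\tilde c)$, where $f$ runs over the nonconstant
monomials of $V$ which depend only on $c$. They satisfy a homogeneous
triangular linear system with bounded coefficients and diagonal
entries $-|f|(1-\theta)$, where $|f|\ge1$. By \eqref{contr} they decay
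exponentially. Since $R_i^\pm(\tilde c)\ge0$, the derivative of
$\widehat w_i(x(t))$ is bounded below by $-C_1\exp(-\lambda t)$ for
some $C_1,\lambda>0$. A bounded function with this property has a
limit.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

Let $G$ be the graph of Proposition \ref{p1}, with nodes
$j=1,\dots,\nu$ and edges $e=1,\dots,m$. Each node will be an orbit of
$X^+$ in the space of the variable $c$, and each edge will lie on an
orbit of $X^-$. We divide the proof into five steps.

\bigskip

\noindent{\bf Step 1}: {\it The network of curves.} Every edge has two
{\it ends}, its tail and its head. We number the heads $1,\dots,m$,
taking first those at the node $1$, then those at the node $2$, and so
on. We number the tails $m+1,\dots,2m$ in the same way. At a merge we
take the $+$--edge first, and at a split the $0$--edge first.

\smallskip

Thus each node $j$ has a head $a_j$ and a tail $b_j>a_j$, chosen as
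follows when there are two. At a merge, $a_j$ is the head of the
$0$--edge and $a_j-1$ is that of the $+$--edge. At a split, $b_j$ is
the tail of the $0$--edge and $b_j+1$ is that of the $+$--edge. Note
that
\begin{equation}\label{mid}
a_j+b_j\ \text{ is strictly increasing in } j.
\end{equation}

For an end $h$ let $e(h)$ be its edge and $j(h)$ its node. Let
$\varphi(u)=\prod_{h=1}^{2m}(u-h)$, and choose $\psi\in\Q[u]$ with
\[
\psi(h)=\nu\,e(h)\,h-j(h)\qquad\text{for } h=1,\dots,2m.
\]
We consider the following curves of $\R^3$, parametrized by $u$:
\[
\Gamma_j^+=\{p=\varphi(u),\ q=\psi(u)+j\},\qquad
\Gamma_e^-=\{p=0,\ q=\nu e u\}.
\]
The curves $\Gamma_j^+$ are pairwise disjoint and invariant under the
$c$--component of the field $X^+$ of \eqref{tri}. The straight lines
$\Gamma_e^-$ meet one another only at the origin and are invariant
under the $c$--component of $X^-$.

\smallskip

At a common point of $\Gamma_j^+$ and $\Gamma_e^-$ we have
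$\varphi(u)=0$, so $u=h$ is an end, and
$j-j(h)=\nu h\,(e-e(h))$. Since $|j-j(h)|<\nu$, this holds exactly
when $j=j(h)$ and $e=e(h)$. Therefore the sets
$\Gamma^+=\bigcup_j\Gamma_j^+$ and $\Gamma^-=\bigcup_e\Gamma_e^-$ meet
in $2m$ points, one for each end. We call them {\it junctions}. The
sets $\Gamma^\pm$ are the zero sets of the nonnegative polynomials
\[
E^+=(p-\varphi(u))^2+\prod_j(q-\psi(u)-j)^2,\qquad
E^-=p^2+\prod_e(q-\nu eu)^2 .
\]
We shall also use the polynomials
\[
L_j(c)=\prod_{j'\ne j}\frac{q-\psi(u)-j'}{j-j'}.
\]
The polynomial $L_j$ equals $1$ on $\Gamma_j^+$ and $0$ on the rest of
$\Gamma^+$.

\begin{lemma}\label{l2}
Let $Q_j^+,Q_e^-\in\Q[u]$ be polynomials divisible by $u^{m-1}$ such
that $Q^+_{j(h)}(h)=Q^-_{e(h)}(h)$ for every end $h$. Then there is
$Q\in\Q[u,p,q]$ equal to $Q_j^+$ on every $\Gamma_j^+$ and to $Q_e^-$
on every $\Gamma_e^-$.
\end{lemma}

\begin{proof}
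The polynomial $P=\sum_jL_j(c)\,Q_j^+(u)$ has the required values on
$\Gamma^+$. Fix an edge $e$ with ends $a$ and $b$. On $\Gamma_e^-$ the
hypotheses give
\[
Q_e^--P=u^{m-1}(u-a)(u-b)\,g_e(u),\qquad g_e\in\Q[u].
\]
The polynomials $p-\varphi(u)$ and $q-\psi(u)-j$ vanish on
$\Gamma_j^+$. Since the roots of $\varphi$ are the ends and are
simple, the restrictions of these two polynomials to $\Gamma_e^-$ have
greatest common divisor $u-h$ if $e$ has an end $h$ at the node $j$,
and $1$ otherwise. By B\'ezout's identity some combination $D_{je}$ of
them, with coefficients in $\Q[u]$, equals this divisor on
$\Gamma_e^-$. Then
\[
\chi_e=\prod_jD_{je}\cdot\prod_{e'\ne e}\frac{q-\nu e'u}{\nu(e-e')}
\]
equals $u^{m-1}(u-a)(u-b)$ on $\Gamma_e^-$ and vanishes on all the
other curves. We take $Q=P+\sum_eg_e(u)\chi_e$.
\end{proof}

\bigskip

\noindent{\bf Step 2}: {\it The system.} We first prescribe the values
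that $x_1$ should take along the network. For a node $j$ write $a=a_j$
and $b=b_j$, let $\ell$ be its form if it has one, and put
\begin{equation}\label{Y}
Y_j^+(u,v)=u^m\cdot
\begin{cases}
(u-a)(b-u) & \text{at an addition},\\
(u-a)(b-u+\ell(v)) & \text{at a check},\\
(u-a)(b+1-u)(b-u+2\ell(v)) & \text{at a split},\\
(u-a+1)(b-u)(u-a+2\ell(v)) & \text{at a merge}.
\end{cases}
\end{equation}
For an edge $e$ put $Y_e^-(u,v)=u^my_e(u,v)$, where $y_e$ is the
unique polynomial of degree at most $3$ in $u$ such that
\begin{equation}\label{her}
Y_e^-=Y^+_{j(h)}\quad\text{and}\quad
-u\,\partial_uY_e^-=\partial_uY^+_{j(h)}\qquad\text{at } u=h,
\end{equation}
for both ends $h$ of $e$. It exists by Hermite interpolation. All
these polynomials have rational coefficients and are affine in $v$.

\smallskip

We apply Lemma \ref{l2} to the coefficients of $\partial_uY_j^+$ and
$-u\,\partial_uY_e^-$ as affine functions of $v$. We obtain a
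polynomial $Q(c,v)$, affine in $v$, such that
\begin{equation}\label{QQ}
Q=\partial_uY_j^+\ \text{ for } c\in\Gamma_j^+,\qquad
Q=-u\,\partial_uY_e^-\ \text{ for } c\in\Gamma_e^- .
\end{equation}
Let $R(c)=\sum_jL_j(c)\,\Delta_j/(b_j-a_j)$, where the sum runs over
the additions and $\Delta_j$ is the vector of the addition $j$.

\smallskip

We take one more variable $z$, put $w=(v,z)$, and define the fields
\eqref{tri} and the function $S$ by
\[
\begin{array}{llll}
X^+: & \dot c=(1,\varphi'(u),\psi'(u)), & \dot v=R(c), &
\dot z=E^+(c),\vspace{0.15cm}\\
X^-: & \dot c=-c, & \dot v=0, & \dot z=E^-(c),
\end{array}
\]
\[
S=Q(c,v)+zu+\kappa .
\]
System \eqref{fam} is the linearization of $(X^+,X^-,S)$. Its
dimension, $A^\pm$ and $b^\pm$ do not depend on $\mu$, and we have
seen in section \ref{s3} that it satisfies statement (a).

\smallskip

A walk in $G$ determines a motion of $c$. For an edge $e$, the point
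$c$ moves with $\theta=0$ along $\Gamma_e^-$ from the junction of its
tail to that of its head. For a node $j$, it moves with $\theta=1$
along $\Gamma_j^+$ from the junction of the incoming edge to that of
the outgoing edge. We call these motions {\it edge arcs} and {\it node
arcs}.

\smallskip

The vector $v$ increases by $\Delta_j$ on the arc of an addition $j$,
and it is constant on all the other arcs. Along the motion let $Y(t)$
be the value of $Y_j^+$ or $Y_e^-$, according to the current arc. It
is continuous by \eqref{her}. Since $Y_j^+$ does not depend on $v$
when $j$ is an addition, \eqref{QQ} gives
\begin{equation}\label{dY}
\dot Y=Q(c,v).
\end{equation}

\bigskip

\noindent{\bf Step 3}: {\it Every cycle $C_n$ gives a crossing
periodic orbit.} Let $n\in W_\mu$. We follow the arcs of $C_n$, with
the counters of $C_n$, and we put $z=0$ and $x_1=Y$. This motion is
periodic. Since $\kappa=\mu$, it satisfies the differential equations
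\eqref{base} by \eqref{dY}. We must check that $x_1$ has the sign that
corresponds to $\theta$.

\smallskip

Consider a node arc. At a check, or when the $0$--edge of a split or a
merge is used, we have $\ell(v)=0$, and $u$ runs over $[a,b]$. It also
runs over $[a,b]$ at an addition. When a $+$--edge is used we have
$\ell(v)\ge1$, because the counters are integers. Then $u$ runs over
$[a,b+1]$ at a split and over $[a-1,b]$ at a merge, and on that
interval the last factor of \eqref{Y} is at least $1$. In all the
cases \eqref{Y} shows that $Y_j^+$ is positive inside the arc and has
simple zeros at its two endpoints.

\smallskip

Consider now the arc of an edge $e$, with head $h$ and tail $h'>h$. By
the previous paragraph and \eqref{her}, the polynomial $y_e$ vanishes
at $h$ with negative derivative and at $h'$ with positive derivative.
So $y_e=(u-h)(u-h')g(u)$, where $g$ is affine and positive at $h$ and
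at $h'$. Hence $Y_e^-<0$ inside the arc.

\smallskip

Therefore the motion is a solution of \eqref{base}, and
$\dot x_1\ne0$ whenever $x_1=0$. Its lift is a crossing periodic orbit
$\gamma_n$ of \eqref{fam}.

\smallskip

Solutions are locally unique, in both directions of time, outside
$\Sigma$ and at the points of $\Sigma$ where $\dot x_1\ne0$. So a
solution which meets $\gamma_n$ runs along $\gamma_n$ for all time. In
particular $\gamma_n$ contains no equilibrium, and the $\gamma_n$ are
pairwise disjoint because the $C_n$ are different.

\bigskip

\noindent{\bf Step 4}: {\it A solution of \eqref{fam} which is bounded
on $\R$, and along which $\widehat z$ is constant, is an equilibrium or
runs along some $\gamma_n$.} By Lemma \ref{l1}(a) such a solution is
the lift of a bounded solution of \eqref{base}. As $z$ is constant, we
have $\theta E^+(c)+(1-\theta)E^-(c)=0$ almost everywhere. Hence
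$c(t)\in\Gamma^+\cup\Gamma^-$ for all $t$, and almost everywhere
\begin{equation}\label{th}
\theta=0\ \text{ if } c\notin\Gamma^+,\qquad
\theta=1\ \text{ if } c\notin\Gamma^- .
\end{equation}

By \eqref{uu} we have $u\ge0$. Suppose that $u(t_0)=0$. Then
$\theta=0$ and $\dot c=-c$ almost everywhere on $(-\infty,t_0]$, so
$c(t_0)=0$ because $c$ is bounded. The origin is not in $\Gamma^+$,
because $\varphi(0)\ne0$. So by \eqref{th} we have $\dot c=-c$
whenever $c$ is near the origin, and it follows that $c\equiv0$ and
$\theta=0$ almost everywhere. Then $v$ and $\dot x_1$ are constant.
Since $x_1$ is bounded, the solution is an equilibrium. From now on we
assume that $u(t)>0$ for all $t$.

\smallskip

At the junction $h$ the function $2p/\varphi'(h)-u$ has derivative $1$
along $X^+$ and derivative $h$ along $X^-$. So it strictly increases
along the solution near that junction, and the times at which $c$ is
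at a junction form a closed discrete set. On each interval between
these times $c$ stays on a single curve of the network, and by
\eqref{th} the function $\theta$ is almost everywhere $0$ or almost
everywhere $1$.

\smallskip

Moreover $\theta$ cannot keep one of these two values on a half--line
$(-\infty,t_0]$. The value $1$ would make $u$ unbounded, and the value
$0$ would give $u(t_0)=0$. Hence there are switching times tending to
$-\infty$. Before any one of them the time axis is divided into
bounded intervals on which $\theta$ is alternately $1$ and $0$. We
have $x_1\ge0$ on the first ones and $x_1\le0$ on the second ones, so
$x_1=0$ at every switching time.

\smallskip

On an interval with $\theta=0$ the point $c$ moves on one line
$\Gamma_e^-$, between two junctions and with decreasing $u$. That line
has only two junctions, so this motion is the arc of the edge $e$.
Consequently on an interval with $\theta=1$ the point $c$ moves on one
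curve $\Gamma_j^+$ from a head to a tail, and this motion is a node
arc. Thus the past of the solution follows a walk in $G$ which is
infinite in the past.

\smallskip

Both $z$ and $\kappa$ are constant, and by \eqref{dY} we have
\[
\dot x_1-\dot Y=zu+\kappa-\mu
\]
along this walk. On the arc of an addition $j$ we have $\dot u=1$, and
both $x_1$ and $Y$ vanish at its endpoints. Integrating over this arc
we obtain
\[
z\,\frac{a_j+b_j}{2}+\kappa-\mu=0 .
\]
An infinite walk contains a closed walk, and therefore two different
additions by Proposition \ref{p1}(a). From \eqref{mid} we conclude
that $z=0$ and $\kappa=\mu$. Hence $x_1-Y$ is constant along the walk.
It vanishes at the endpoints of the arc of an addition, so $x_1=Y$.

\smallskip

It follows that on each node arc $Y_j^+$ is nonnegative and vanishes
at both endpoints. Now \eqref{Y} forces the rules of the graph.
\begin{itemize}
\item[1)] If the walk leaves a check, or leaves a split through its
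$0$--edge, then $Y_j^+(b,v)=0$, so $\ell(v)=0$.

\item[2)] If it leaves a split through its $+$--edge, then
$b-u+2\ell(v)\ge0$ for $b<u<b+1$, so $\ell(v)>0$.

\item[3)] If it enters a merge through its $0$--edge, then
$Y_j^+(a,v)=0$, so $\ell(v)=0$.

\item[4)] If it enters a merge through its $+$--edge, then
$u-a+2\ell(v)\ge0$ for $a-1<u<a$, so $\ell(v)>0$.
\end{itemize}

Therefore the edges of the walk, with the values of $v$ on their arcs,
form a run. This run is infinite in the past, its counters are
bounded, and $\kappa=\mu$. By Proposition \ref{p1}(c) it is contained
in some $C_n$. Since $z=0$ and $x_1=Y$, the solution meets $\gamma_n$,
and by Step 3 it runs along $\gamma_n$.

\bigskip

\noindent{\bf Step 5}: {\it Statements {\rm (b)} and {\rm (c)}.} A
periodic solution of \eqref{fam} is a lift by Lemma \ref{l1}(a). Along
it $z$ is periodic and nondecreasing, and hence constant. By Steps 3
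and 4 the periodic orbits are exactly the $\gamma_n$ with
$n\in W_\mu$.

\smallskip

Every point of $\gamma_n$ has its counters within distance
$\max_j|\Delta_j|$ of those of a state of $C_n$. These states have
integer counters, and each state belongs to at most one cycle. So a
bounded subset of $\R^d$ meets only finitely many of the $\gamma_n$.
As they are compact and pairwise disjoint, each of them is a limit
cycle. This proves (b).

\smallskip

Let $x(t)$ be a solution bounded for $t\ge0$. Its $\omega$--limit set
$\Omega$ is compact and connected, and $\widehat z$ is constant on
$\Omega$ by Lemma \ref{l1}(b). Let $x(t_i)\to x^*\in\Omega$ with
$t_i\to\infty$. The translates $x(t_i+\cdot)$ are uniformly bounded
and uniformly Lipschitz. Along a subsequence they converge locally
uniformly on $\R$, and the functions $\theta(t_i+\cdot)$ converge in
the weak--$*$ topology of $L^\infty$. Passing to the limit in the
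integral form of \eqref{fil}, we obtain a solution through $x^*$ which
is defined on $\R$ and contained in $\Omega$. By Step 4, $x^*$ is an
equilibrium or lies on some $\gamma_n\subset\Omega$.

\smallskip

Thus $\Omega$ is the disjoint union of a closed set of equilibria and
finitely many of the $\gamma_n$. Since $\Omega$ is connected, (c)
follows. The proof of Theorem \ref{t1} is complete. \qed

\section{Proof of Corollary \ref{c1}}\label{s5}

We multiply both vector fields of \eqref{fam} by a positive common
denominator of the entries of $A^\pm$ and $b^\pm$. This does not
change the orbits. The resulting system $Z_\mu$ is computable from
$\mu$ and has no sliding region. Its coefficients are integers of
absolute value at most $C(\mu+1)$, for a fixed $C\in\N$. By Theorem
\ref{t1}(b) its number of limit cycles is the cardinality of $W_\mu$.

\smallskip

(a) Rice's theorem \cite{Ro} says that a property which holds for some
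recursively enumerable sets, but not for all of them, cannot be
decided from the number $\mu$. Every element of $\N\cup\{\infty\}$ is
the cardinality of some $W_\mu$. So the theorem applies to the
property of having cardinality in $K$.

\smallskip

(b) By statements (b) and (c) of Theorem \ref{t1}, all the solutions
of $Z_\mu$ bounded for $t\ge0$ tend to the set of equilibria if and
only if $W_\mu=\emptyset$. This is undecidable, again by Rice's
theorem.

\smallskip

(c) There is a computable function $g$ such that
\[
W_{g(\mu)}=\{0,1,\dots,B(C(\mu+1))\}\qquad\text{for all }\mu\in\N.
\]
Kleene's recursion theorem \cite{Ro} gives a $\mu$ with
$W_\mu=W_{g(\mu)}$. For $H=C(\mu+1)$ the system $Z_\mu$ has exactly
$B(H)+1$ limit cycles.

\smallskip

(d) Let $\mu$ be the number of the program which checks whether its
input codes a proof of a contradiction in ZFC, and halts only in that
case. Then $Z_\mu$ has no periodic orbits if and only if ZFC is
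consistent, and the preceding sections prove this equivalence within
ZFC. The statement follows from G\"odel's second incompleteness
theorem. \qed

\end{document}
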